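\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\C}{\mathbb C}
\newcommand{\neck}{\mathbb A}
\newcommand{\dbar}{\bar\partial}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bx}{\mathbf x}
\newcommand{\hM}{\widehat M}
\newcommand{\parthead}[1]{\vskip 0.2in\begin{center}{\bf #1}\end{center}\nopagebreak}

\begin{document}

\title{Symplectic virtual localization without smooth gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

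\begin{abstract}
We give a short proof of the virtual localization formula of Chen and Li for Gromov--Witten invariants. It covers every genus and every symplectic torus action on a closed symplectic manifold, Hamiltonian or not.
\end{abstract}

\maketitle

Let $(X^{2n},\omega)$ be a closed symplectic manifold with a tame almost complex structure $J$, and let $M=\overline{\mathcal M}_{g,m}(X,A)$ be the space of stable maps. Gromov--Witten invariants are integrals over $M$. Ruan--Tian \cite{RT} defined them under a positivity assumption. The general definition, by virtual cycles, is due to Fukaya--Ono \cite{FO}, Li--Tian \cite{LT}, Liu--Tian \cite{LiuT}, Ruan \cite{R} and Siebert \cite{Si}.

When a torus $T$ acts, Kontsevich \cite{K} proposed to evaluate these integrals by the Atiyah--Bott formula \cite{AB}. The virtual version,
$$
\int_{[M]^\vir}\alpha=\int_{[M^T]^\vir}\frac{\alpha|_{M^T}}{e_T(N^\vir)},
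$$
is due to Graber--Pandharipande \cite{GP} in algebraic geometry and to Chen--Li \cite{CL} for symplectic circle actions. Chen and Li make a virtual orbifold smooth by matching gluing maps stratum by stratum, and then apply \cite{CT}. The simplest later proof that we know is Hirschi's \cite{H}; see also Yan \cite{Y}. It treats Hamiltonian actions and uses the global Kuranishi charts of \cite{HS} (compare \cite{AMS}). These require an ample line bundle on the domains, as well as the relatively smooth gluing theorem of \cite{Sw}, which is proved with polyfolds. For general actions there is no invariant ample line bundle (\S\ref{s:app}). Fukaya \cite{F} constructs smooth equivariant local charts for such actions, using exponential decay estimates.

We prove the formula for all symplectic torus actions, including the construction of both sides. There are three ingredients.
\begin{enumerate}
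\item A function on the neck $z_1z_2=t$ is the same as a function on the node that is holomorphic on two small discs. Gluing thus becomes one application of the contraction principle, in a Banach space independent of $t$.
\item We place a map in a slice in each of the finitely many possible ways, and number these ways. Numbered maps have no automorphisms, and one vector space serves as obstruction space for all of them. A single equation then defines a $T$-space $W$ with a fundamental class.
\item An explicit section cuts the fixed locus out of $W$ with degree one. Borel's localization theorem finishes the proof.
\end{enumerate}
We quote only Gromov compactness, the deformation theory of nodal curves, standard elliptic theory and standard topology. We do not reprove the auxiliary result of \cite{CL} that the virtual orbifold can be made smooth, since the formula turns out not to need it.

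Several of the ideas have precedents. Fixed Banach spaces for gluing occur in \cite{Si,HWZ}, and Laurent decompositions of necks in \cite{Sh,RRS}. Our slices are a linear version of those in \cite{FO,F}. Multivalued perturbations and weighted branched manifolds come from \cite{FO,LiuT,CMS}, and $W$ is a directly defined, equivariant analogue of McDuff's model \cite{Mc}. Pardon \cite{P} showed that topological charts suffice to define the virtual class.

Part I fixes notation and proves a properness lemma. Part II contains the gluing argument. Part III constructs $W$ and the invariants. Part IV proves the formula (Theorem \ref{main}) and gives an application.

\parthead{Part I. Preliminaries}

\section{Curves and maps}

\subsection{Standard families}
A \emph{curve} is a connected nodal Riemann surface of arithmetic genus $g$ with $m$ marked points. It need not be stable. An \emph{unstable sphere} is a component whose normalization has genus zero and at most two special points. We write $\aut(C)$ and $\Def(C)$ for the infinitesimal automorphisms and deformations of $C$. For a representation $F$ of a torus, $F^\mov$ is the sum of the nonzero weight spaces. Put
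$$
\neck_t=\{(z_1,z_2)\in\C^2:\ |z_1|,|z_2|\le 1,\ z_1z_2=t\}.
$$
We use the following facts; see \cite[Ch.~XI]{ACG} and \cite[\S3]{F}.

\smallskip\noindent
(D1) Let a compact torus $H$ act on $C$. Choose an invariant neighbourhood $\neck_0$ of each node, and let $\Sigma$ be the rest of the curve. Varying the complex structure inside $\Sigma$ and replacing the $j$-th copy of $\neck_0$ by $\neck_{t_j}$ gives an $H$-equivariant holomorphic family $\mathcal C=(C_b)_{b\in\Delta}$ over a ball $\Delta\subset\Def(C)$, with $C_0=C$. Its Kodaira--Spencer map is bijective at $0$ and onto everywhere. We call it a \emph{standard family}.

\smallskip\noindent
(D2) For two standard families, the isomorphisms $\phi:C_b\to C'_{b'}$ form a complex manifold. Its topology is convergence of graphs, $\phi(z)$ is holomorphic in $(\phi,z)$, and the projections to both bases are submersions. The tangent space to the fibre over $b'$ is an extension of the kernel of the Kodaira--Spencer map at $b$ by $\aut(C_b)$. The parameters $t_j$ of corresponding nodes differ by a nowhere vanishing holomorphic factor, whose value at $\phi$ is given by $d\phi$ on the two branches.

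\smallskip
A component on which $H$ acts nontrivially is an unstable sphere or an unmarked torus. Hence $H$ fixes the deformations that keep all nodes. So the coordinates on $\Def(C)^\mov$ are the parameters $t_j$ of nonzero weight.

\subsection{Maps}
Let the torus $T$ act on $(X,\omega)$, and fix an invariant tame $J$ and an exponent $p>2$. Embed $X$ equivariantly in an orthogonal representation $V$, and let $\Pi_y:V\to T_yX$ be the orthogonal projection.

A \emph{map} is a pair $x=(C,u)$ with $u:C\to X$ continuous and of class $A$. Maps on the fibres of a family are topologized by uniform convergence: $(b_\nu,u_\nu)\to(b,u)$ if $b_\nu\to b$ and $\sup|u_\nu-\bar u|\to0$ for a continuous extension $\bar u:\mathcal C\to V$ of $u$. By (D2), the meaning of ``near $x$'' does not depend on the family.

By Gromov compactness, $M$ is compact and metrizable in the induced topology, and its points have automorphism groups of bounded order. Also there is $\hbar>0$ such that every nonconstant $J$-holomorphic sphere has diameter greater than $\hbar$. For $J$-holomorphic $u$, the linearization $D_u$ of $\dbar_J$ acts on $W^{1,p}$ sections of $u^*TX$ over the normalization that agree at the nodes. It is Fredholm of index $2n(1-g)+2c_1(A)$. See \cite{FO,MS}.

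Call a continuous $u:C\to V$ \emph{$\hbar$-stable} if the image of every unstable sphere has diameter greater than $\hbar$. This is an open condition, because an unstable sphere in a nearby fibre is the smoothing of a subcurve that contains an unstable sphere.

\begin{lemma}\label{proper}
Let $\bar u,\bar u'$ be continuous $V$-valued functions on two standard families, $\hbar$-stable on $C_b$ and on $C'_{b'}$. Suppose that $b_\nu\to b$ and $b'_\nu\to b'$, and that $\phi_\nu:C_{b_\nu}\to C'_{b'_\nu}$ are isomorphisms with $|\bar u'\phi_\nu-\bar u|\le\hbar/2$. Then a subsequence of $\phi_\nu$ converges to an isomorphism.
\end{lemma}

\begin{proof}
Add marked points to each family to make its fibres stable. Mark $C_{b_\nu}$ with both sets, using $\phi_\nu$ and moving points slightly if they coincide. A subsequence converges in the Deligne--Mumford space to a curve $\Gamma$. Forgetting one set or the other gives contractions $\pi:\Gamma\to C_b$ and $\pi':\Gamma\to C'_{b'}$. The graphs of $\phi_\nu$ converge to the image of $(\pi,\pi')$, so $|\bar u'\pi'-\bar u\pi|\le\hbar/2$.

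Now forget the added points, and successively contract the unstable spheres on which $(\pi,\pi')$ is constant. Suppose that some fibre of $\pi$ is still not a point. It is a tree of spheres with at most two marked or attaching points, so it contains an unstable sphere. This is mapped by $\pi'$ onto an unstable sphere of $C'_{b'}$, on which $\bar u'$ stays within $\hbar/2$ of a constant. That contradicts $\hbar$-stability. So $\pi$, and likewise $\pi'$, is an isomorphism, and $\phi_\nu\to\pi'\pi^{-1}$.
\end{proof}

\parthead{Part II. Gluing}

\section{Charts near a nodal map}

\subsection{Functions on a neck}
Let $\mathcal H=W^{1,p}(\neck_0,\C^n)$. Its elements are pairs $w=(w_1,w_2)$ of functions on the unit disc with a common value $w(0)$ at the origin. For small $t$ define a function on $\neck_t$ by
$$
G_tw=w_1(z_1)+w_2(z_2)-w(0).
$$
Put $r=|t|^{1/2}$. We identify the two halves $\{|z_i|\ge r\}$ of $\neck_t$ with the corresponding subsets of the two discs of $\neck_0$. For a function or form $\alpha$ on $\neck_t$, let $\alpha^\flat$ be its transfer to $\neck_0$, extended by zero. Put
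$$
d_tw=(dG_tw)^\flat,\qquad \partial_tw=(\partial G_tw)^\flat,\qquad
\mathcal H_t=\{w:\dbar w_i=0\text{ on }|z_i|<r\}.
$$

\begin{lemma}\label{neck}
\begin{enumerate}
\item $G_t:\mathcal H_t\to W^{1,p}(\neck_t,\C^n)$ is an isomorphism, and $\dbar w=(\dbar G_tw)^\flat$ for $w\in\mathcal H_t$.
\item For $w\in\mathcal H$ we have $|G_tw-w|\le \mathrm{const}\cdot r^{1-2/p}\|w\|$ on the two halves. For $s\ge r$,
$$
\|d_tw-dw\|_{L^p(|z_i|\ge s)}\le (r/s)^{2-4/p}\|dw\|_{L^p}.
$$
\item $\|d_tw\|_{L^p}\le2\|dw\|_{L^p}$, and $d_tw\in L^p$ is continuous in $(t,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $t\ne0$. On the first half $|z_2|\le r$, so the term $w_2(z_2)$ is holomorphic there, and symmetrically on the second half. This gives the formula. Given $u$ on $\neck_t$, solve $\dbar w=(\dbar u)^\flat$ in $\mathcal H$ by the Cauchy transform. Then $u-G_tw$ is holomorphic, and its Laurent expansion writes it as $G_t$ of a holomorphic element of $\mathcal H$. If $w\in\mathcal H_t$ and $G_tw=0$, then $w$ is holomorphic by the formula, and zero by uniqueness of the expansion.

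(2) On the first half, $G_tw-w=w_2(t/z_1)-w(0)$. The first estimate is Morrey's inequality. For the second, change variables to $z_2=t/z_1$ and use $|dz_2/dz_1|\le(r/s)^2$:
$$
\int_{|z_1|\ge s}\big|d\big(w_2(t/z_1)\big)\big|^p
=\int_{|t|\le|z_2|\le|t|/s}|dw_2|^p\Big|\frac{dz_2}{dz_1}\Big|^{p-2}
\le (r/s)^{2p-4}\int|dw_2|^p .
$$

(3) For the bound take $s=r$. By the bound, it suffices to check continuity in $t$ when the $w_i$ are $C^1$. Then it follows from bounded convergence.
\end{proof}

Let $\mathcal T$ be the trace space $W^{1-1/p,p}$ of the two boundary circles. By (2) with $s=1/2$,
\begin{equation}\label{trace}
\|G_tw-w\|_{\mathcal T}=o(1)\|w\|\qquad\text{as }t\to0 .
\end{equation}
We also fix a constant $c$ for which the Calder\'on--Zygmund inequality holds:
\begin{equation}\label{CZ}
\|w\|\le c\,\big(\|\dbar w\|_{L^p}+\|w\|_{\mathcal T}\big).
\end{equation}

\subsection{The chart}
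Consider a smooth family of curves $C_b=\Sigma\cup\bigcup_j\neck_{t_j(b)}$, where $b$ is near the origin of a vector space $Y$ and $t_j(0)=0$. A standard family has this form near each of its points, and the necks can be taken as small as we like.

Let $E$ be a finite dimensional vector space. A function of $(b,u,v)$, where $u:C_b\to X$ and $v\in E$, is \emph{admissible} if, for small enough necks, it is a smooth function of
$$
(b,u|_\Sigma,v)\in Y\times C^0(\Sigma,V)\times E .
$$
Let $\eta(b,u,v)$ be admissible and linear in $v$, with values in the smooth $V$-valued one-forms supported in a fixed compact subset of the interior of $\Sigma$. We study the $W^{1,p}$ solutions of
\begin{equation}\label{local}
\dbar_Ju=(\Pi_u\,\eta(b,u,v))^{0,1}
\end{equation}
in the uniform topology. Let $L$ be the linearization of \eqref{local} in $(u,v)$, with $b$ fixed.

\begin{prop}\label{glue}
Let $u_0:C_0\to X$ be $J$-holomorphic. Let $\kappa$ be an admissible function with values in a finite dimensional space $K$. Suppose that at $(0,u_0,0)$ it vanishes and $(L,d\kappa)$ is invertible. Then:
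\begin{enumerate}
\item $(b,\kappa)$ maps a neighbourhood of $(0,u_0,0)$ in the space of solutions homeomorphically onto a neighbourhood of $0$ in $Y\times K$.
\item $(L,d\kappa)$ is invertible throughout this neighbourhood.
\item In these coordinates an admissible function is $C^1$ in $\kappa$. Its derivative is its differential on $\ker L\cong K$, and is continuous at the origin as a function of $(b,\kappa)$.
\end{enumerate}
\end{prop}

\begin{proof}
We write the proof for one node; several nodes are treated simultaneously in the same way. Choose coordinates on $X$ centred at the image of the node, with $J(0)=i$. There $\dbar_Ju=0$ reads
$$
\dbar u=q(u)\partial u,\qquad q=-(1-Ji)^{-1}(1+Ji),\qquad q(0)=0 .
$$
Take the neck so small that $w^0=u_0|_{\neck_0}$ lies in these coordinates and $|q(w^0)|<1/(4c)$.

\smallskip\noindent\emph{Step 1: an equation on a fixed space.}
For $w\in\mathcal H$ near $w^0$ put
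$$
\Psi_t(w)=\dbar w-q(G_tw)^\flat\,\partial_tw\in L^p .
$$
For $u_\Sigma\in W^{1,p}(\Sigma,X)$ near $u_0|_\Sigma$, and $t=t(b)$, put
$$
\mathcal F_b(u_\Sigma,w,v)=\Big(\dbar_Ju_\Sigma-(\Pi\eta)^{0,1},\ \ \Psi_t(w),\ \ (u_\Sigma-G_tw)|_{\partial\Sigma},\ \ \kappa\Big).
$$
In the usual exponential chart and trivialization over $\Sigma$, this is a map between Banach spaces that do not depend on $b$.

On the discs $|z_i|<r$ we have $\Psi_t=\dbar$, which is onto with kernel $\mathcal H_t$. The third component is onto $\mathcal T$ as a function of $u_\Sigma$. Eliminate these two equations and apply Lemma \ref{neck}(1). We find that $u=u_\Sigma\cup G_tw$ identifies the zeros of the first three components with solutions of \eqref{local}. We also find that, at such a zero, $d\mathcal F_b$ is invertible exactly when $(L,d\kappa)$ is.

\smallskip\noindent\emph{Step 2: contraction.}
By Lemma \ref{neck}(3), $\mathcal F_b$ is jointly continuous in $b$ and its arguments. For each $b$ it is $C^1$. We claim that $d\mathcal F_b$ is continuous in operator norm at the base point, as a function of all the variables. This is clear for the first and last components, and follows from \eqref{trace} for the third. For the second,
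$$
d\Psi_t(w)\dot w=\dbar\dot w-q(G_tw)^\flat\,\partial_t\dot w-\big(dq(G_tw)\,G_t\dot w\big)^\flat\,\partial_tw .
$$
Let $(t,w)\to(0,w^0)$. The last term converges in operator norm, by the uniform estimate in Lemma \ref{neck}(2) and because $\partial_tw\to\partial w^0$ in $L^p$. In the middle term, $q(G_tw)^\flat\to q(w^0)$ uniformly. Moreover $q(w^0)(\partial_t-\partial)\to0$ in operator norm: near the node $q(w^0)$ is small and $\partial_t$ is bounded, and away from the node Lemma \ref{neck}(2) applies. This proves the claim.

The contraction principle now gives, for small $(b,k)$, a unique solution of $\mathcal F_b=(0,0,0,k)$ near the base point. It is continuous in $(b,k)$ and $C^1$ in $k$, with derivative $(d\mathcal F_b)^{-1}|_K$. The map $u$ is then continuous in the uniform topology, and $(b,\kappa)$ is a continuous left inverse of this parametrization. All three assertions follow, provided that the parametrization reaches every solution uniformly close to $(0,u_0,0)$.

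\smallskip\noindent\emph{Step 3: all nearby solutions are reached.}
Let solutions $(b_\nu,u_\nu,v_\nu)$ converge uniformly to $(0,u_0,0)$. By the interior $L^p$ estimate \cite[App.~B]{MS}, $u_\nu\to u_0$ in $W^{1,p}$ away from the node. On the neck write $u_\nu=G_tw^\nu$ with $w^\nu\in\mathcal H_t$ and $t=t(b_\nu)$, and put $e_\nu=w^\nu-w^0$. Then
$$
\dbar e_\nu=q(u_\nu)^\flat\,\partial_te_\nu+\big[q(u_\nu)^\flat\,\partial_tw^0-q(w^0)\,\partial w^0\big].
$$
The bracket tends to $0$ in $L^p$, and for large $\nu$ the first term has norm at most $\|e_\nu\|/(2c)$. By \eqref{trace}, $\|e_\nu\|_{\mathcal T}=o(1)(1+\|e_\nu\|)$. So \eqref{CZ} gives
$$
\|e_\nu\|\le\tfrac12\|e_\nu\|+o(1)(1+\|e_\nu\|).
$$
Hence $e_\nu\to0$, and the uniqueness in Step 2 applies for large $\nu$.
\end{proof}

\parthead{Part III. The virtual neighbourhood}

\section{Slices and frames}

\subsection{The stabilizer}
Fix $x_0=(C_0,u_0)\in M$. Let $H$ be the identity component of
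$$
\{(\theta,\phi)\in T\times\mathrm{Aut}(C_0):\ \theta u_0=u_0\phi\}.
$$
It is compact by Lemma \ref{proper}, and $H\to T$ has finite kernel, so $H$ is a torus.

Let $e$ be a common multiple of the orders of the automorphism groups in $M$. From now on let $T$ act through $\theta\mapsto\theta^e$. This changes neither fixed sets nor rational equivariant cohomology. It replaces $H$ by $\{(\theta,\phi^e):(\theta,\phi)\in H\}$, which injects into $T$. So we can write $T=H\times T'$ for a subtorus $T'$, with Lie algebra $\mathfrak t'$.

\subsection{The slice}
Put $K_0=\ker D_{u_0}$. The map
\begin{equation}\label{orbit}
\mathfrak t'\oplus\aut(C_0)\to K_0,\qquad(\tau,\zeta)\mapsto du_0\,\zeta-\tau u_0
\end{equation}
is injective by the definition of $H$. Its image $\fa$ is $H$-invariant. We make three choices.
\begin{itemize}
\item An $H$-invariant complement $E_0$ to the image of $D_{u_0}$, consisting of smooth forms supported away from the nodes. It exists because such forms are dense in $L^p$, and those lying in finite dimensional representations are dense among them. We regard its elements as $V$-valued one-forms.
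\item An $H$-invariant smooth measure $\mu$, supported away from the nodes, such that $L^2(\mu)$ is a norm on $K_0$.
\item An $H$-equivariant standard family of $C_0$, such that these supports lie inside $\Sigma$, and an equivariant continuous extension $\bar u_0:\mathcal C\to V$ of $u_0$.
\end{itemize}
For $u:C_b\to X$ let $\Lambda(b,u)\in K_0$ be the $L^2(\mu)$-projection of $u-u_0$. Let $\Lambda_\fa$ be its component in $\fa$. Put
$$
B=\{(b,u):|b|\le\epsilon,\ |u-\bar u_0|\le\epsilon\},\qquad S=B\cap\Lambda_\fa^{-1}(0).
$$
The group $H$ acts on these sets by $h(b,u)=(hb,huh^{-1})$.

For a curve $C$, let $P(C)$ be the manifold of triples $\rho=(\theta,b,\phi)$, where $\theta\in T'$ and $\phi:C_b\to C$ is an isomorphism. For $u:C\to X$ put $\rho^*u=(b,\theta^{-1}u\phi)$. Up to constants, the components of $\Lambda(\rho^*u)$ are the integrals
$$
\int_C\langle u,\theta\,\phi_*(\psi\mu)\rangle,\qquad\psi\in K_0 .
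$$
Here $\rho$ acts only on a smooth form supported away from the nodes. So $\Lambda(\rho^*u)$ is smooth in $\rho$ and $u\in C^0$ jointly, also when $C$ varies in a family.

Choose $\epsilon<\hbar/2$ so small that $\bar u_0$ is $\hbar$-stable for $|b|\le\epsilon$ and the following hold.

\smallskip\noindent
(S1) \emph{The function $\rho\mapsto\Lambda_\fa(\rho^*u)$ on $P(C)$ has invertible derivative whenever $\rho^*u\in B$.}

Indeed, after identifying $P(C)$ with $P(C_b)$ by $\rho$, this derivative is a continuous function of $\rho^*u$. At $(0,u_0)$ it is \eqref{orbit}, by (D2).

\smallskip\noindent
(S2) \emph{At every $J$-holomorphic $(b,u)\in B$, the following operator is invertible:}
$$
(\xi,v)\mapsto\big(D_u\xi-(\Pi_uv)^{0,1},\ d\Lambda\,\xi\big),\qquad v\in E_0 .
$$

For this, apply Proposition \ref{glue} with $\eta=v$ and $\kappa=\Lambda$, and take $\epsilon$ so small that these maps lie in the chart.

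\smallskip
In that chart $(b,\Lambda)$ are coordinates. So there is $\delta>0$ such that a $J$-holomorphic map in $B$ with $|b|^2+|\Lambda|^2\le\delta$ lies in the \emph{interior} of $B$, meaning that both inequalities defining $B$ are strict. Let $\beta$ be a smooth nonnegative function of $|b|^2+|\Lambda|^2$ that is positive exactly where $|b|^2+|\Lambda|^2<\delta$.

\subsection{Frames}
\begin{defn}
A \emph{frame} of a map $(C,u)$ is a point $\rho\in P(C)$ such that $\rho^*u\in S$ and $|b|^2+|\Lambda(\rho^*u)|^2\le\delta$. It is \emph{interior} if $\rho^*u$ is in the interior of $B$. It is \emph{active} if $\beta(\rho):=\beta(\rho^*u)>0$.
\end{defn}

All frames of a point of $M$ are interior.

\begin{lemma}\label{frames}
An $\hbar$-stable map $x$ has finitely many frames. Suppose that they are all interior. Then, in a family through $x$, each frame $\rho$ has a unique local continuation $\rho(x')$ solving $\Lambda_\fa(\rho(x')^*u')=0$, and this is an admissible function of $x'$. For $x'$ near $x$ the continuations are distinct, and every frame of $x'$ is one of them.
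\end{lemma}

\begin{proof}
By (S1) and the implicit function theorem, frames are isolated and have unique admissible continuations. Let $x_\nu\to x$, and let $\rho_\nu$ be a frame of $x_\nu$. After passing to a subsequence, $\theta_\nu$ and $b_\nu$ converge. Since $\epsilon<\hbar/2$, Lemma \ref{proper} shows that a further subsequence of $\phi_\nu$ converges. The limit is a frame of $x$. For a constant sequence this proves finiteness, and in general it proves the last assertion.
\end{proof}

The element $h\theta'\in H\times T'$ carries a frame $(\theta,b,\phi)$ of $(C,u)$ to the frame $(\theta'\theta,hb,\phi h^{-1})$ of $(C,h\theta'u)$, and preserves $\beta$. For $v\in E_0$ put $\rho_*v=\theta\,\phi_*v$, a $V$-valued one-form on $C$. This operation is $T$-equivariant when $T$ acts on $E_0$ through $H$.

\section{The space $W$}

\subsection{Labelled maps}
The centre $x_0$ of a slice has an active frame, namely the identity. By Lemma \ref{frames} and compactness, we can choose finitely many slices, indexed by $i$, so that every point of $M$ has an active frame from one of them. Let $R(x)$ be the set of all frames of $x$ from these slices, and $R^+(x)$ the set of active ones. Again by the lemma, there are even numbers $Q_i$ such that each point of $M$ has at most $Q_i$ frames from the $i$-th slice.

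Let $\mathcal B$ consist of the $\hbar$-stable maps that have an active frame, have only interior frames, and satisfy these bounds. It is open and $T$-invariant, and its $J$-holomorphic elements are the points of $M$. For $x'$ near $x\in\mathcal B$, continuation gives inclusions
\begin{equation}\label{incl}
R^+(x)\subset R^+(x')\subset R(x')\subset R(x).
\end{equation}

A \emph{labelling} $\ell$ of a set of frames gives the frames from the $i$-th slice distinct numbers in $\{1,\dots,Q_i\}$, for each $i$. Put $E=\bigoplus_iE_i^{Q_i}$ and orient it. For $v\in E$ and a frame $\rho$ from the $i$-th slice, $v_{\ell(\rho)}\in E_i$ denotes the corresponding entry.

\begin{defn}
$\widetilde W$ is the set of isomorphism classes of triples $\bx=(x,\ell,v)$, where $x=(C,u)\in\mathcal B$, $\ell$ is a labelling of $R^+(x)$, $v\in E$, and
\begin{equation}\label{global}
\dbar_Ju=\Big(\Pi_u\sum_{\rho\in R^+(x)}\beta(\rho)\,\rho_*v_{\ell(\rho)}\Big)^{0,1}.
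\end{equation}
We put $\hM=\{v=0\}\subset\widetilde W$.
\end{defn}

Such a triple has no automorphisms, since the automorphisms of $x$ permute the frames freely. The torus acts on $\widetilde W$. So does the group $\mathfrak S=\prod_i\mathfrak S_{Q_i}$, which permutes the labels and the entries of $v$. The two actions commute.

\subsection{Sheets}
Fix $\bx=(x,\ell,v)$ and an active frame $\rho_0$ of $x$. A point $(\theta,b,u')$ of $T'\times S$ represents the map $(C_b,\theta u')$, and $\rho_0$ presents $x$ as such a point. Let $U$ be a small neighbourhood of $(x,v)$ in $T'\times S\times E$.

For a labelling $\ell'$ of $R(x)$ that extends $\ell$, consider \eqref{global} on $U$, with labels $\ell'$ and with the sum taken over the continuations of all frames in $R(x)$. This equation is of type \eqref{local}. Its solution set $W_{\ell'}$ is a \emph{sheet} at $\bx$. By \eqref{incl} it maps to $\widetilde W$. The map is injective, because the frame labelled $\ell(\rho_0)$ recovers the point of $U$.

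We take the unions $\bigcup_{\ell'}W_{\ell'}$, as $U$ shrinks, for a basis of neighbourhoods of $\bx$. By Lemma \ref{frames}, changing $\rho_0$ changes $U$ by a local homeomorphism. By \eqref{incl}, the sheets at a nearby point are the germs of those $W_{\ell'}$ that pass through it. So this defines a topology, in which the actions are continuous. Each sheet is closed in the union, because it is an open condition for an active frame to have a label different from $\ell'$.

Let $d=2(n-3)(1-g)+2c_1(A)+2m$ be the virtual dimension.

\begin{prop}\label{sheets}
$\widetilde W$ is Hausdorff, $\hM$ is compact and $\hM/\mathfrak S=M$. The sheets at a point of $\hM$ are topological manifolds of dimension $d+\dim E$. They have orientations that are preserved by changes of frame.
\end{prop}

\begin{proof}
If a sequence converges to two points, Lemma \ref{proper} gives an isomorphism between the two limit maps, and it matches the labels by Lemma \ref{frames}. So $\widetilde W$ is Hausdorff. By \eqref{incl}, the continuous map $\hM\to M$ is closed. Its fibres are the $\mathfrak S$-orbits. This proves the first sentence.

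Now let $\bx\in\hM$. The linearization of the equation of any sheet at $\bx$ is
$$
L(\xi,\dot v)=D_u\xi-\Big(\Pi_u\sum_{\rho\in R^+(x)}\beta(\rho)\,\rho_*\dot v_{\ell(\rho)}\Big)^{0,1}.
$$
Let $\Lambda$, $\fa$ and $K_0$ belong to the slice of $\rho_0$. Since $\beta(\rho_0)>0$, (S2) shows that $(L,d\Lambda_\fa)$ is onto. It also shows that $(\xi,\dot v)\mapsto(d\Lambda\,\xi,\dot v)$ embeds the kernel $K$ of $(L,d\Lambda_\fa)$ in $K_0\oplus E$. Let $\kappa$ be the orthogonal projection of $(\Lambda-\Lambda(\bx),v)$ onto $K$, for invariant inner products. Apply Proposition \ref{glue} to the function $(\Lambda_\fa,\kappa)$ over the base $T'\times\Delta$, and set $\Lambda_\fa=0$. This gives a chart
\begin{equation}\label{chart}
(\theta,b,\kappa):W_{\ell'}\to T'\times\Delta\times K .
\end{equation}
Its dimension is
$$
\dim T'+\dim\Delta+\operatorname{ind}D_u+\dim E-\dim\fa=d+\dim E .
$$

Over smooth curves no gluing takes place. There the sheet is a smooth manifold, and changes of frame are smooth by elliptic regularity. The tangent space lies in the exact sequence
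$$
0\to\aut(C)\to\ker L\to TW_{\ell'}\to\Def(C)\to0 .
$$
The end terms are complex. The operator $L$ differs by a compact operator from a complex linear Cauchy--Riemann operator, extended by zero on $E$. So $\ker L$ is oriented by the determinant line \cite[App.~A]{MS} and the orientation of $E$. This orients the part of the sheet over smooth curves, independently of the frame.

In \eqref{chart} the nodal curves occupy the set $\{\prod_jt_j=0\}$. It is nowhere dense and does not locally disconnect the chart. So the orientation extends uniquely to the whole sheet.
\end{proof}

Let $W$ be a $T$-invariant open neighbourhood of $\hM$ that is covered by unions of such sheets. It is locally compact. We shrink it when convenient.

\section{The Gromov--Witten invariants}

\subsection{The fundamental class}
We use \v Cech cohomology with rational coefficients; real coefficients work equally well. Put $\bar d=d+\dim E$. Locally $W$ is a finite union of closed $\bar d$-manifolds, so $H^j_c(O)=0$ for all open $O\subset W$ and $j>\bar d$. By Mayer--Vietoris, the top Borel--Moore groups $H^{\bar d}_c(O)^*$ therefore form a sheaf on $W$ \cite[Ch.~V]{Br}. Thus classes of top degree can be defined and compared locally.

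Let $\lambda(x)$ be the number of labellings of $R(x)$. Near $\bx=(x,\ell,v)$ put
\begin{equation}\label{fund}
[W]=\frac1{\lambda(x)}\sum_{\ell'}[W_{\ell'}],
\end{equation}
where the sum is over the sheets at $\bx$.

\begin{lemma}
The local classes \eqref{fund} define a global class $[W]$.
\end{lemma}

\begin{proof}
Let $\bx'$ be near $\bx$. Each labelling of $R(x')$ has exactly $\lambda(x)/\lambda(x')$ extensions to $R(x)$. So each sheet at $\bx'$ is the germ of that many sheets at $\bx$. The other sheets at $\bx$ are closed and miss $\bx'$. Hence the two formulas agree near $\bx'$.
\end{proof}

Approximate $BT$ by products of projective spaces. Over each of these the Borel construction of $W$ is locally a product, so it also has a fundamental class. Poincar\'e duality on the base gives an $H^*(BT)$-linear integral
$$
\int_W:H^*_{T,c}(W)\to H^*(BT).
$$

\subsection{The invariants}
Let $\tau_E$ be the equivariant Thom class of $E$. The class $v^*\tau_E$ is supported on the compact set $\hM$. A class $\alpha\in H^*_T(M)$ pulls back to $\hM$, so the product $\alpha\,v^*\tau_E$ is defined in $H^*_{T,c}(W)$. We set
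\begin{equation}\label{GW}
\int_{[M]^\vir}\alpha=\int_W\alpha\,v^*\tau_E .
\end{equation}
Taking $\alpha$ to be pulled back from $X^m$ and the Deligne--Mumford space gives the equivariant Gromov--Witten invariants.

\begin{prop}\label{indep}
The integral \eqref{GW} does not depend on the slices or on the numbers $Q_i$.
\end{prop}

\begin{proof}
The disjoint union of two collections of slices is again a collection; they may even use different embeddings of $X$. So it is enough to compare a collection with a larger one. Let the larger one give $W'$ and $E\oplus E'$, and write $(v,v')$ for its parameter. Near $\hM$, forgetting the new labels is a proper map $\pi:W'\cap\{v'=0\}\to W$.

Describe a sheet of $W'$ by a frame of the old collection. Proposition \ref{glue} applies to $(\Lambda_\fa,\kappa,v')$, so $v'$ is part of a chart, and $\{v'=0\}$ is a sheet of $W$. The orientations agree over smooth curves, and hence everywhere. Each sheet of $W$ arises once for each labelling of the new frames, which exactly compensates for the change in $\lambda$. Thus
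$$
\pi_*(v'^*\tau_{E'}\cap[W'])=[W].
$$
This is an identity in top degree, so it also holds on the Borel constructions. Since $\tau_{E\oplus E'}=\tau_E\tau_{E'}$, the result follows.
\end{proof}

With the action forgotten, the same argument compares our slices with those made for the trivial group. So for $\alpha$ of degree $d$, \eqref{GW} is the ordinary invariant.

\begin{remark}
For small $\delta$, the frames from the $i$-th slice belong to a finite covering of a neighbourhood of the orbit of its centre. On that neighbourhood $\bigoplus_\rho E_i$ is an equivariant orbibundle, and $\sum_\rho\beta(\rho)\rho_*$ is a local stabilization of the kind used in \cite{CL}. A labelling identifies this bundle with a summand of $E_i^{Q_i}$. So our sheets are uniformized pieces of the virtual orbifold of \cite{CL}, multiplied by the unused summands. Integrating the Thom class over those summands turns \eqref{GW} into the integral denoted there by $\mu_{\theta_G}(\alpha)$.
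\end{remark}

\parthead{Part IV. Localization}

\section{The fixed locus and its normal bundle}

\subsection{Fixed points}
Choose an element of the Lie algebra of $T$ that generates a dense subgroup. Give each representation $F^\mov$ the complex structure whose weights are positive on this element, and the resulting orientation. Equivariant isomorphisms preserve these orientations. We orient $E^T$ by $E=E^T\oplus E^\mov$. Another convention would change the fixed virtual class and the Euler class below by the same sign.

Since $T$ is connected and $\hM\to M$ has finite fibres, $\hM^T$ is the preimage of $M^T$. Let $\bx=(x,\ell,0)\in\hM^T$, with $x=(C,u)$. The finite set of points of $T'\times S$ that come from frames of $x$ is $T$-invariant, so it is pointwise fixed. Hence every frame of $x$ comes from a slice with $H=T$, has $b\in\Delta^T$, and makes $u$ equivariant for an action of $T$ on $C$. This action does not depend on the frame, because $x$ has finitely many automorphisms. By (D1), each frame identifies $\Def(C)^\mov$ with the moving part of its base: both have one coordinate for each node of nonzero weight.

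The chart \eqref{chart} of a sheet at $\bx$ is equivariant, and $T$ acts linearly in it. Centre it at $\bx$ and write its coordinates as $(y,a,k)$, where
$$
y\in\Delta^T\times K^T,\qquad a=b^\mov,\qquad k=\kappa^\mov .
$$
The fixed set of the sheet is $\{a=k=0\}$.

\subsection{The normal bundle}
Using only the slices with $H=T$, with centres $(C_i,u_i)$ and kernels $K_i=\ker D_{u_i}$, put
$$
F_1=\bigoplus_i\big(\Def(C_i)^\mov\big)^{Q_i},\qquad
F_2=\bigoplus_i\big(K_i^\mov\big)^{Q_i}\oplus E^\mov .
$$
Define $f_1:W\to F_1$ and $f_2:W\to F_2$ as follows. In the position labelled by an active frame $\rho$ with base point $b(\rho)$, their entries are
$$
\beta(\rho)\,b(\rho)^\mov\qquad\text{and}\qquad\beta(\rho)\,\Lambda(\rho^*u)^\mov .
$$
Unused positions are zero, and the last entry of $f_2$ is $v^\mov$. Both maps are continuous and $T\times\mathfrak S$-equivariant, so they vanish on $W^T$.

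At $\bx\in\hM^T$ let $N_1(\bx)\subset F_1$ be the image of $\Def(C)^\mov$ under the identifications above, weighted by $\beta(\rho)$. Let
$$
N_2(\bx)=df_2\big((\ker L)^\mov\big)\subset F_2 ,
$$
where $f_2$ is differentiated in $(u,v)$ on the fixed curve $C$. This derivative does not depend on the sheet: for an inactive frame both $\beta$ and $\Lambda^\mov$ vanish at $\bx$.

\begin{lemma}\label{normal}
$N_1$ and $N_2$ are equivariant vector bundles over $\hM^T$, with fibres $\Def(C)^\mov$ and $(\ker L/\aut(C))^\mov$. On each sheet at $\bx$,
$$
f_1=\Phi_1(y,a,k)\,a,\qquad f_2(y,0,k)=\Phi_2k+o(|k|)\quad\text{as }(y,k)\to0 .
$$
Here $\Phi_1$ is continuous, and $\Phi_1(0)$ and $\Phi_2$ are equivariant isomorphisms onto $N_1(\bx)$ and $N_2(\bx)$.
\end{lemma}

\begin{proof}
The formula for $f_1$ follows from the last sentence of (D2) and the continuity of frames. The map $\Phi_1(0)$ is injective because $\beta(\rho_0)>0$. At nearby points of $\hM^T$ on the sheet, the image of $\Phi_1$ is $N_1$.

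The function $f_2$ is admissible on the sheet, and $f_2(y,0,0)=0$. So Proposition \ref{glue}(3) gives the second formula, with $\Phi_2=df_2|_{K^\mov}$. Directions in $K$ are tangent to the slice, so $\rho_0$ does not move along them. Hence $\Phi_2(\xi,\dot v)$ has $\beta(\rho_0)\,d\Lambda\,\xi$ and $\dot v$ among its entries. Thus $\Phi_2$ is injective, by (S2).

Near $\rho_0$, the projection $P(C)\to\Delta$ takes values in $\Delta^T$, since $C$ has all the nodes of nonzero weight. So the moving part of $T_{\rho_0}P(C)$ is $\aut(C)^\mov$. By (S1), $d\Lambda_\fa$ maps $du(\aut(C)^\mov)$ isomorphically onto $\fa^\mov$. Therefore
$$
(\ker L)^\mov=K^\mov\oplus\aut(C)^\mov .
$$
The derivative $df_2$ kills $\aut(C)$, because $f_2$ is invariant under reparametrization. So $\Phi_2$ has image $N_2(\bx)\cong(\ker L/\aut(C))^\mov$.

For the same reason, at a nearby point of $\hM^T$ on the sheet, $N_2$ is the image of $\partial f_2/\partial k$. This derivative is continuous at $\bx$ by Proposition \ref{glue}(3). Finitely many sheets cover a neighbourhood of $\bx$, so $N_1$ and $N_2$ are continuous families of subspaces.
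\end{proof}

Put $N=N_1\oplus N_2$ and $N^\vir=N-E^\mov$. The exact sequence
$$
0\to\ker D_u\to\ker L\to E\to\operatorname{coker}D_u\to0
$$
shows that $N^\vir$ is the usual virtual normal bundle, with fibre
$$
\big(\ker D_u-\operatorname{coker}D_u+\Def(C)-\aut(C)\big)^\mov .
$$
Let $\mathbb F$ be the fraction field of $H^*(BT)$. On each open and closed piece of $\hM^T$ where the weights are constant, $e_T(N)$ is a product of nonzero weights plus a nilpotent class. So it is invertible over $\mathbb F$. The class
$$
e_T(N^\vir)=e_T(N)/e_T(E^\mov)
$$
is $\mathfrak S$-invariant. It therefore lies in $H^*(M^T)\otimes\mathbb F$, as the rational cohomology of a finite quotient is the invariant part.

\subsection{The virtual class of the fixed locus}
Put $Z=W^T$. Orient the fixed set $\{a=k=0\}$ of each sheet by the orientations of the sheet and of the moving coordinates. Near a point of $\hM^T$ let
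\begin{equation}\label{fundZ}
[Z]=\frac1{\lambda(x)}\sum_{\ell'}[W_{\ell'}^T].
\end{equation}
All these fixed sets have dimension $\bar d-\operatorname{rank}N$, which is locally constant.

Extend $N_1\subset F_1$ and $N_2\subset F_2$ to invariant subbundles over an invariant neighbourhood $O$ of $\hM^T$ in $W$. To do this, extend their orthogonal projections by Tietze's theorem, average over $T$, and take the spectral subspaces for eigenvalues near $1$. Let $\sigma$ be the section of $N$ over $O$ obtained by projecting $(f_1,f_2)$ orthogonally. Let $\tau_N$ be the equivariant Thom class.

\begin{prop}\label{cut}
After shrinking $O$ and $W$, we have $Z\subset O$, $\sigma^{-1}(0)=Z$ and
$$
\sigma^*\tau_N\cap[O]=[Z].
$$
In particular the local classes \eqref{fundZ} patch, and
\begin{equation}\label{restrict}
\int_O\gamma\,\sigma^*\tau_N=\int_Z\gamma|_Z\qquad\text{for }\gamma\in H^*_{T,c}(O).
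\end{equation}
\end{prop}

\begin{proof}
Work on a sheet at $\bx\in\hM^T$, and trivialize each $N_j$ by projecting it to $N_j(\bx)$. Consider the straight line homotopy from $\sigma$ to the linear map $(\Phi_1(0)a,\Phi_2k)$. By Lemma \ref{normal}, near $\bx$ the first component of each map in the homotopy vanishes only if $a=0$. When $a=0$, the second component vanishes only if $k=0$. So the zero set is $\{a=k=0\}$ throughout.

The linear map is an equivariant isomorphism in $(a,k)$, so it preserves orientation. Hence $\sigma^*\tau_N\cap[W_{\ell'}]=[W^T_{\ell'}]$ near $\bx$. Sum over the sheets, and shrink $O$ so that it is covered by such neighbourhoods. Finally remove the closed invariant set $Z\setminus O$ from $W$; it does not meet $\hM$.

The identity is in top degree on $Z$, so it also holds on the Borel constructions. This gives \eqref{restrict}.
\end{proof}

The space $Z$ consists of equivariant solutions of \eqref{global} with $v\in E^T$, so it is the virtual neighbourhood of the fixed locus. We set
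\begin{equation}\label{GWfix}
\int_{[M^T]^\vir}\gamma=\int_Z\gamma\,v^*\tau_{E^T},\qquad\gamma\in H^*(M^T)\otimes\mathbb F .
\end{equation}

\begin{lemma}
Neither \eqref{GWfix} nor $e_T(N^\vir)$ depends on the slices or on the numbers $Q_i$.
\end{lemma}

\begin{proof}
At fixed points, the charts in the proof of Proposition \ref{indep} are equivariant. So that proof applies to their fixed sets, with $(E')^T$ in place of $E'$. The coordinate projections of $F_1'$ and $F_2'$ give an exact sequence
$$
0\to\pi^*N\to N'\to(E')^\mov\to0
$$
over the fixed set of the larger space $\hM'$. Hence the quotient of Euler classes is unchanged.
\end{proof}

\section{The virtual localization formula}

We use Borel's localization theorem in the following form. For a locally compact Hausdorff $T$-space $Y$, the restriction
$$
H^*_{T,c}(Y)\otimes\mathbb F\to H^*_{T,c}(Y^T)\otimes\mathbb F
$$
is an isomorphism. This is \cite[Theorem III.1]{Hs}, applied to the one-point compactification.

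\begin{theorem}\label{main}
Let a torus $T$ act by symplectomorphisms on a closed symplectic manifold $(X,\omega)$, and let $J$ be an invariant tame almost complex structure. For all $g$, $m$ and $A$, and every class $\alpha\in H^*_T(M)$ on $M=\overline{\mathcal M}_{g,m}(X,A)$,
$$
\int_{[M]^\vir}\alpha=\int_{[M^T]^\vir}\frac{\alpha|_{M^T}}{e_T(N^\vir)}\qquad\text{in }\mathbb F .
$$
\end{theorem}

\begin{proof}
By Borel's theorem for $O$, there is $\gamma\in H^*_{T,c}(O)\otimes\mathbb F$ with
$$
\gamma|_Z=\frac{\alpha|_{M^T}}{e_T(N^\vir)}\;v^*\tau_{E^T}.
$$
On $Z$ we have $\sigma=0$ and $v\in E^T$. So $\sigma^*\tau_N$ restricts to $e_T(N)$, and $v^*\tau_E$ restricts to $e_T(E^\mov)\,v^*\tau_{E^T}$. Hence $\gamma\,\sigma^*\tau_N$, extended by zero, and $\alpha\,v^*\tau_E$ have the same restriction to $Z$. By Borel's theorem for $W$, they are equal. Now \eqref{restrict} gives
$$
\int_W\alpha\,v^*\tau_E=\int_O\gamma\,\sigma^*\tau_N=\int_Z\gamma|_Z .
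$$
By \eqref{GW} and \eqref{GWfix}, this is the formula.
\end{proof}

The case $T=S^1$ is the theorem of Chen and Li.

\section{An application to actions without fixed points}\label{s:app}

An action without fixed points on a closed manifold is never Hamiltonian.

\begin{corollary}
If $X^T=\emptyset$ and $(g,m)\ne(1,0)$, then $\int_{[M]^\vir}\alpha=0$ for all $\alpha\in H_T^*(M)$.
\end{corollary}

\begin{proof}
A point of $M^T$ is an equivariant map from a curve $C$ with a $T$-action. The curve has a node or a marked point, or else it is smooth with nonzero Euler characteristic. In each case $T$ fixes a point of $C$, and hence a point of $X$. So $M^T=\emptyset$, and Theorem \ref{main} applies.
\end{proof}

In the excluded case $M^T$ can be nonempty. Let a circle act on an elliptic curve $X$ by translations. The identity map is a fixed point of $\overline{\mathcal M}_{1,0}(X,[X])$, and the circle acts on its domain by translations. A line bundle of positive degree on an elliptic curve is preserved by only finitely many translations. So this fixed point has no invariant polarization, although Theorem \ref{main} covers it.

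\end{document}
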